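\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\bx}{\bm x}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\br}{\bm r}
\newcommand{\bk}{\bm k}
\newcommand{\bw}{\bm w}
\newcommand{\bU}{\bm U}

\begin{document}

\title{Locking of the scaling exponents of the irreducible SO(3) amplitudes
in incompressible flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The SO(3) amplitudes $d_n^l(r)$ of the velocity structure tensor have been
proposed to carry a separate scaling exponent $\zeta_n^l$ for each Legendre
index $l$. We prove that incompressibility forbids this at fourth order: every
homogeneous incompressible flow with $0<\zeta_4^0<2$ has
$\min(\zeta_4^2,\zeta_4^4)=\zeta_4^0$. More generally, for every real order
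$2\le n\le4$ with $0<\zeta_n^0<2$, some amplitude with $l>0$ scales like
$d_n^0$. This follows from an inequality which involves only a finite interval
of scales, uses no closure, and holds at any Reynolds number. Explicit random
fields show that neither exponent can be dropped from the minimum, and that
four is the last even order for which the statement is true.
\end{abstract}

\maketitle

A turbulent velocity difference $\bv=\bu(\bx+\br)-\bu(\bx)$ has a size $|\bv|$
and an orientation relative to the separation, measured by
$\mu=\bv\cdot\br/(|\bv|r)$. Both enter the amplitudes
\be
d_n^l(r)=\av{|\bv|^nP_l(\mu)}\propto r^{\zeta_n^l},
\label{def}
\ee
where $P_l$ is the Legendre polynomial and the average includes the direction
of $\br$. For even $n$, those with $l=0,2,\dots,n$ are the coefficients of the
SO(3) decomposition of $\av{v_{i_1}\cdots v_{i_n}}$. For example, the fourth
moments of the longitudinal component and of one transversal component are
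\be
D_{1111}=\tfrac15d_4^0+\tfrac47d_4^2+\tfrac8{35}d_4^4,\qquad
D_{2222}=\tfrac15d_4^0-\tfrac27d_4^2+\tfrac3{35}d_4^4 .
\label{LT}
\ee
We use (\ref{def}) for all real $n$ and all even $l$. By scaling we mean that,
in outer units, $|d_n^l(r)|/r^{\zeta_n^l}$ stays between two positive
constants on an inertial subrange (ISR) whose lower end tends to zero. This may
refer to a single field or to a family of flows of growing Reynolds number.

For $n=2$, incompressibility gives a differential relation between the
amplitudes and makes their exponents equal \cite{my}. L'vov, Podivilov, and
Procaccia \cite{lpp} observed that the derivation of this relation breaks down
for $n\ge4$. They concluded that incompressibility does not constrain these
orders, and suggested that each $d_n^l$ may have its own exponent. Grossmann,
Lohse, and Reeh \cite{glr} tested the idea at $Re_\lambda=110$. Their data
indicated $\zeta_4^4<\zeta_4^2<\zeta_4^0$, and they estimated that the
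resulting crossover in the transversal structure function would need
$Re\sim10^8$.

Later SO(3) theory rotates $\br$ together with the tensor indices
\cite{alp}. All the $d_n^l$ then lie in its isotropic sector, so its hierarchy
of anisotropic exponents does not order them. Differences between longitudinal
and transversal exponents are still reported at much larger Reynolds numbers
\cite{isy}, and are built into recent multifractal models \cite{bua}. Among
exact results, the fractional Korn inequality \cite{sm} bounds scale integrals
of the modulus structure function by those of the longitudinal one. It is
compatible with $d_n^l=0$ for all $l>0$. Closest to the present work is the
formula of Hill and Wilczak \cite{hw}, which expresses the pressure structure
function through fourth order velocity structure functions at all scales.
Nelkin and Chen \cite{nc} found it to be very sensitive to differences between
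their exponents.

Since $|P_l|\le1$, one always has $\zeta_n^l\ge\zeta_n^0$. The real question is
therefore whether all amplitudes with $l>0$ can be subleading, so that the
orientation of $\bv$ becomes random at small scales. In this paper we show that
they cannot for $2\le n\le4$, and that they can at higher even orders.

We consider homogeneous random fields on $\mathbb R^3$ with continuous
realizations, $\nabla\cdot\bu=0$ in the sense of distributions, and
$\av{|\bu|^n}<\infty$. Neither isotropy nor ergodicity is assumed. A
Navier-Stokes flow in a periodic box, averaged over space and time, is a special
case. Our main result is the following.

(I) {\it Let $2\le n\le4$ and $0<\zeta<2$. There are finitely many constants
$f_2,f_4,\dots,f_{l_0}$ and $C$, depending only on $n$ and $\zeta$, such that
for every such field and all $0<a<b$}
\be
\int_a^b\Big[d_n^0(r)-\sum_{l=2,4,\dots}^{l_0}f_l\,d_n^l(r)\Big]
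\frac{dr}{r^{1+\zeta}}\le CB,\qquad
B=\frac{d_n^0(a)}{a^\zeta}+\frac{d_n^0(b)}{b^\zeta}.
\label{main}
\ee
{\it For $n=4$ one can take $l_0=4$ and}
\be
f_2=-\frac{20(3+\zeta)}{7\zeta},\qquad
f_4=\frac{8(3+\zeta)(5+\zeta)}{7\zeta(2-\zeta)} .
\label{f}
\ee

No scaling is assumed in (\ref{main}), and no scale outside $[a,b]$ appears. Now
suppose that $Ar^\zeta\le d_n^0\le\kappa Ar^\zeta$ on an interval with
$\ln(b/a)\ge4C\kappa$. Then $CB\le2C\kappa A$ is at most half of
$\int_a^bd_n^0r^{-1-\zeta}dr$. Hence
\be
\sum_{l\ge2}f_l\,d_n^l(r)\ge\tfrac12d_n^0(r)\qquad\text{for some }r\in[a,b].
\label{window}
\ee
This happens in every interval of that fixed logarithmic width, however deep in
the ISR. So whenever the exponents exist,
\be
\min_{2\le l\le l_0}\zeta_n^l=\zeta_n^0\qquad(2\le n\le4,\quad0<\zeta_n^0<2).
\label{lock}
\ee
In particular, {\it three distinct fourth order exponents are impossible, in any
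order}. For $3\le n\le4$ the condition $\zeta_n^0<2$ is automatic in
turbulence, because the four-fifths law and H\"older's inequality give
$\zeta_n^0\le n/3$.

If $d_n^l/r^\zeta\to A_l$ as $r\to0$, dividing (\ref{main}) by $\ln(b/a)$ and
letting $a\to0$ gives
\be
A_0\le\sum_{l\ge2}f_lA_l .
\label{amp}
\ee
For $n=4$ and exact power laws, this special case is equivalent to the
positivity of the pressure structure function of ref.\ \cite{hw}. To our
knowledge the consequence (\ref{lock}) has not been drawn before. The
localization in scale, the orders $2<n<4$, for which no pressure formula is
available, and the following converse also appear to be new.

Let $n$ be even and $0<\zeta<n$. We call a set $S\subset\{2,4,\dots,n\}$
{\it free} at $\zeta$ if its exponents can be prescribed at will. That is, for
any numbers $z_l\in[\zeta,n)$, $l\in S$, there is a bounded, homogeneous,
isotropic, incompressible field for which $d_n^0/r^\zeta$ and all
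$d_n^l/r^{z_l}$, $l\in S$, have finite nonzero limits as $r\to0$.

(II) {\it The following sets are free:
{\rm(a)} $\{4\}$ for $n=4$ and every $0<\zeta<2$;
{\rm(b)} $\{2\}$ for $n=4$ and all sufficiently small $\zeta$;
{\rm(c)} $\{2,4,\dots,n\}$ for each even $n\ge6$ and all sufficiently small
$\zeta$;
{\rm(d)} $\{2,4,\dots,n\}$ for each $\zeta>0$ and all sufficiently large even
$n$.}

We first prove (I). A uniformly distributed orthogonal transformation of the
field changes none of the $d_n^l$, so we may assume isotropy. Write $D=d_n^0$
and $d_F=\av{|\bv|^nF(\mu)}$. The constants $c,C>0$ may change from line to
line, but do not depend on the field. For an integer $m\ge2$, any vector of
length at most $mr$ is a sum of $m$ vectors of length $r$. Minkowski's
inequality therefore gives
\be
D(r')\le(2+r'/r)^nD(r).
\label{sub}
\ee
Let $\xi>0$. Substitute $r=\sigma\xi$, and use (\ref{sub}) between $a$ and
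$a\xi$ and between $b$ and $b\xi$. This yields
\be
\left|\int_a^bd_F(\sigma\xi)\frac{d\sigma}{\sigma^{1+\zeta}}
-\xi^\zeta\int_a^bd_F(r)\frac{dr}{r^{1+\zeta}}\right|
\le\frac{(3+\xi)^{n+2}}{\zeta}\,B\max|F| .
\label{shift}
\ee
It suffices to find a continuous even function $F$, depending only on $n$ and
$\zeta$, with
\be
\int_a^bd_F(r)\frac{dr}{r^{1+\zeta}}\ge-CB,\qquad
\bar F\equiv\int_0^1F(\mu)\,d\mu<0 .
\label{goal}
\ee
Indeed, by the Weierstrass theorem we can replace $F$ by a slightly larger even
polynomial whose mean is still negative. Expanding it in the $P_l$ and dividing
by its mean gives (\ref{main}).

Let $g(\br)=(2\pi)^{-3/2}e^{-r^2/2}$, and let $h$ be the centered Gaussian with
$h*h=g$. In the expression $(\bv\cdot\nabla)^mg$ the derivatives act on $g$
only. Insert $\bv=\bu(\br)-\bu(0)$ into $\int\av{(\bv\cdot\nabla)^mg}d^3r$ and
multiply out. A term with all velocities at one point has a constant average and
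integrates to zero. A term with exactly one velocity at one of the two points
vanishes by homogeneity and incompressibility. For $m=2$ nothing is left, and
for $m=4$ only the terms with two velocities at each point remain:
\begin{align}
\int\av{(\bv\cdot\nabla)^2g}d^3r
&=\int g\av{|\bv|^2(r^2\mu^2-1)}d^3r=0,
\label{two}\\
\int\av{(\bv\cdot\nabla)^4g}d^3r
&=\int g\av{|\bv|^4(r^4\mu^4-6r^2\mu^2+3)}d^3r\nonumber\\
&=6\av{[\partial_i\partial_jh*(u_iu_j)]^2}\ge0 .
\label{four}
\end{align}
Equation (\ref{four}) is needed only for $n=4$. Since
$\partial_i\partial_j(u_iu_j)=-\Delta p$, it is a smoothed form of the relation
of ref.\ \cite{hw}.

Apply (\ref{four}) to the field $\bu(\sigma\bx)$, multiply by
$\sigma^{-1-\zeta}$, and integrate over $a<\sigma<b$. The error in
(\ref{shift}) is polynomial in $\xi$ and thus integrable against $g$. Using
$\int g\,r^{s+2}d^3r=(3+s)\int g\,r^sd^3r$, we obtain (\ref{goal}) with
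\be
F=(3+\zeta)(5+\zeta)\mu^4-6(3+\zeta)\mu^2+3
=-\frac{\zeta(2-\zeta)}5\,(1-f_2P_2-f_4P_4),
\ee
where $f_2,f_4$ are given by (\ref{f}). This proves (I) for $n=4$. In the same
way (\ref{two}) gives $F=1-(3+\zeta)\mu^2$ for $n=2$, with $\bar F=-\zeta/3$.

For $2<n<4$ the moments cannot be multiplied out. Instead we let the fluid
particles fly freely for a time $\tau$, as in the Zel'dovich map \cite{zel}, and
use that the variance of their density is nonnegative. Let $\chi(\bx)\in\{0,1\}$
be jointly homogeneous with $\bu$, with $\av\chi=1-\beta$. It marks the
particles which are kept. Their smoothed density is
\be
\rho(\bm y)=\int\chi(\bx)\,h\big(\bm y-\bx-\tau\bu(\bx)\big)\,d^3x .
\ee
All integrands are nonnegative, so the integrations may be interchanged.
Homogeneity gives $\av\rho=1-\beta$ and, for either sign of $\tau$,
\be
\int\av{\chi(0)\chi(\br)\,g(\br+\tau\bv)}d^3r=\av{\rho^2}\ge(1-\beta)^2
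\ge1-2\beta .
\label{var}
\ee
Moments of order $n$ are extracted by an integration over $\tau$, like the one
which shows that $|\bx|^n$ is conditionally positive definite of order two for
$2<n<4$ \cite{mic}. Put
\be
R(\br,\bw)=\tfrac12\left[g(\br+\bw)+g(\br-\bw)\right]-g(\br)
-\tfrac12(\bw\cdot\nabla)^2g(\br).
\ee
Taylor's theorem gives $|R|\le C\min(|\bw|^2,|\bw|^4)$. For $2<n<4$, therefore,
\be
\int_0^\infty R(\br,\tau\bv)\frac{d\tau}{\tau^{1+n}}=|\bv|^nK(r,\mu)
\label{K}
\ee
converges absolutely. It defines a bounded continuous function $K$, even in
$\mu$. We claim that for every $\Lambda\ge1$
\be
\int_{r<\Lambda}\av{|\bv|^nK(r,\mu)}d^3r\ge-C_1\Lambda^{-n}D(\Lambda),
\label{local}
\ee
where $C_1$ depends only on $n$.

The difficulty is that distant particles may collide and so contribute to
(\ref{var}). We discard such particles by means of a maximal function, an idea
taken from Lipschitz truncation \cite{af}. Let ${\cal M}f(\bx)$ be the supremum
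of the averages of $|f|$ over balls centered at $\bx$. We use two known facts.
Every $C^1$ function obeys
$|f(\bx)-f(\bm y)|\le C_0|\bx-\bm y|\,[{\cal M}\nabla f(\bx)+{\cal M}\nabla f(\bm y)]$
with a universal $C_0$ \cite{haj}. Every homogeneous random function obeys
$\av{({\cal M}f)^n}\le C\av{|f|^n}$ for $n>1$ \cite{wie}.

Let $\bar\bu$ be the convolution of $\bu$ with a fixed smooth probability
density, rescaled to have support in the ball of radius $\Lambda$. Both
$\bu-\bar\bu$ and $\Lambda\nabla\bar\bu$ are integrals of velocity differences
over distances at most $\Lambda$, against weights of bounded total mass. By
(\ref{sub}) their $n$th moments are at most $CD(\Lambda)$. Hence
$G=|\bu-\bar\bu|/\Lambda+C_0{\cal M}\nabla\bar\bu$ satisfies
\be
\av{G^n}\le C\Lambda^{-n}D(\Lambda),\qquad
|\bv|\le r\,[G(0)+G(\br)]\quad\text{for }r\ge\Lambda .
\label{G}
\ee
For $\tau>0$ keep the particles with $\tau G\le1/4$, and call the discarded
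fraction $\beta_\tau$. Two kept particles at distance $r\ge\Lambda$ have
$|\tau\bv|\le r/2$. In (\ref{var}) we may thus replace $\chi(0)\chi(\br)$ by the
larger indicator of the event that $r<\Lambda$ or $|\tau\bv|\le r/2$. Average
the inequalities for $\pm\tau$ and subtract
$\int\av{g+\frac12(\tau\bv\cdot\nabla)^2g}d^3r$, which equals $1$ by
(\ref{two}). This is where incompressibility enters. The result is
\be
\int_{r<\Lambda}\av{R(\br,\tau\bv)}d^3r\ge-2\beta_\tau
-\int_{r\ge\Lambda}\av{\tilde R(\br,\tau\bv)}d^3r .
\label{tau}
\ee
Here $\tilde R=R$ for $|\bw|\le r/2$, and
$\tilde R=-g-\frac12(\bw\cdot\nabla)^2g$ otherwise. In both cases
\be
|\tilde R(\br,\bw)|\le Ce^{-r^2/10}\min(|\bw|^2,|\bw|^4)\qquad(r\ge1).
\ee
In the first case the Taylor remainder involves $g$ only at distances at least
$r/2$ from the origin, and in the second $|\bw|>1/2$. Now integrate (\ref{tau})
against $\tau^{-1-n}d\tau$. We have
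$\int_0^\infty\beta_\tau\tau^{-1-n}d\tau=4^n\av{G^n}/n$. The last term
contributes at most $C\int_{r\ge\Lambda}e^{-r^2/10}D(r)\,d^3r$ in modulus, and
there $D(r)\le(3r/\Lambda)^nD(\Lambda)$. Together with (\ref{G}) this proves
(\ref{local}).

Apply (\ref{local}) to $\bu(\sigma\bx)$, integrate over $\sigma$ as before, and
use (\ref{shift}) on both sides. We obtain the first part of (\ref{goal}), with
a constant that now depends also on $\Lambda$, for
\be
F(\mu)=4\pi\int_0^\Lambda K(r,\mu)\,r^{2+\zeta}dr+C_1\Lambda^{\zeta-n}.
\ee
It remains to find the sign of $\bar F$. Averaging over $\mu$ is the same as
fixing a unit vector $\bm e$ and averaging over the direction of $\br$. Moreover
$\int|R(\br,\tau\bm e)|r^\zeta d^3r\le C\min(\tau^2,\tau^4)$, because
$\zeta<2$. As $\zeta<n$, dominated convergence gives
\be
\lim_{\Lambda\to\infty}\bar F=\int_0^\infty\frac{d\tau}{\tau^{1+n}}
\int R(\br,\tau\bm e)\,r^\zeta d^3r .
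\ee
For $0<\zeta<2$ we have $r^\zeta=c\int(1-\cos\bk\cdot\br)\,k^{-3-\zeta}d^3k$.
Since $\int R\,d^3r=0$, the inner integral equals
\be
-c\int e^{-k^2/2}\left[\cos(\tau\bk\cdot\bm e)-1
+\tfrac12(\tau\bk\cdot\bm e)^2\right]\frac{d^3k}{k^{3+\zeta}}<0 .
\ee
So $\bar F<0$ for some $\Lambda$ which depends only on $n$ and $\zeta$. This
completes the proof of (I).

We turn to (II). By an {\it eddy} we mean a smooth homogeneous incompressible
field $\bU$ for which $|\bU|$ and $|\nabla\bU|$ are bounded by a constant. Its
amplitudes are at most $C\min(r^n,1)$ in modulus, so that
\be
J_F(\bU;z)=\int_0^\infty d_F(r)\,r^{-1-z}dr
\ee
is holomorphic for $0<\mathrm{Re}\,z<n$. We write $J_l$ for $J_{P_l}$. All four
cases rest on one criterion: {\it $S$ is free at $\zeta$ if for every nonzero
linear combination $F$ of the $P_l$, $l\in S$, some eddy has
$J_F(\bU;\zeta)>0$.}

Under this hypothesis the convex cone generated by the vectors
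$(J_l(\bU;\zeta))_{l\in S}$ lies in no half space, and is therefore the whole
space. Choose $|S|$ eddies whose vectors form a basis, and write minus their sum
as a positive combination of further such vectors. This gives finitely many
eddies $\bU_j$ and numbers $\alpha_j>0$ with $\sum_j\alpha_jJ_l(\bU_j;\zeta)=0$
for $l\in S$. The square matrix $\mathsf J(z)=(J_l(\bU_j;z))$ of the basis
eddies is invertible at $z=\zeta$, so its inverse is meromorphic.

Let $\bu(\bx)=\bU_j(\bx/s)$ with probability proportional to $w_j(s)\,ds/s$,
$0<s<1$, and apply a uniformly distributed orthogonal transformation. A weight
$s^z$ contributes to $d_n^l(r)$ the amount
\be
r^zJ_l(\bU_j;z)+O(r^n),
\label{mellin}
\ee
locally uniformly in $z$, as the substitution $t=r/s$ shows. The weights
$w_j=\alpha_js^\zeta$ thus give a positive limit of $d_n^0/r^\zeta$, and
$d_n^l=O(r^n)$ for $l\in S$. To the weights of the basis eddies we add the real
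vector
\be
\gamma\sum_{l\in S}\mathop{\rm Res}_{z=z_l}
\frac{s^z\,\mathsf J(z)^{-1}\mathsf e_l}{z-z_l},
\ee
where the $\mathsf e_l$ are the coordinate vectors. Each term is $s^{z_l}$ times
a polynomial in $\ln s$, and the polynomial is constant if $z_l=\zeta$. For
small $\gamma>0$ the weights and the limit of $d_n^0/r^\zeta$ therefore stay
positive. Writing the residues as contour integrals and using (\ref{mellin}), we
get $d_n^l=\gamma r^{z_l}+O(r^n)$ for $l\in S$, up to normalization. This proves
the criterion. For $l\notin S$ the ratio $d_n^l/r^\zeta$ also has a limit.

For (a)--(c) we take
$\bU=\bm V(\theta_1+\bk_1\cdot\bx,\theta_2+\bk_2\cdot\bx,\theta_3+\bk_3\cdot\bx)$,
where $\bm V$ is a trigonometric polynomial and the phases $\theta_i$ are
independent and uniform. Since $n$ is even, there is a finite expansion
\be
\av{[\bm V(\theta+t)-\bm V(\theta)]^{\otimes n}}
=\sum_{m\in\mathbb Z^3\setminus\{0\}}\Phi_m\,(1-\cos m\cdot t),
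\label{Phi}
\ee
and the mode $m$ has wave vector $\bk=\sum_im_i\bk_i$. Averaging (\ref{Phi})
over some of the $t_i$, with the others set to zero, gives a sum rule. The sum
of the $\Phi_m$ with $m_i\ne0$ for at least one of the chosen $i$ is the $n$th
moment of $\bm V(\theta')-\bm V(\theta)$, where $\theta'$ is $\theta$ with the
chosen phases drawn anew.

Let $\Phi_m[F]$ be the contraction of $\Phi_m$ with the homogeneous polynomial
$|\bv|^nF(\bv\cdot\bk/(|\bv|k))$. For $0<\zeta<2$ and a unit vector $\bm e$ we
have $\int_0^\infty[1-\cos(r\bk\cdot\bm e)]r^{-1-\zeta}dr=c|\bk\cdot\bm e|^\zeta$.
Averaging over $\bm e$ with the addition theorem for the $P_l$ gives
\be
J_l=c\,\lambda_lT_{P_l},\qquad T_F=\sum_mk^\zeta\,\Phi_m[F],
\ee
\be
\lambda_l=\int_0^1t^\zeta P_l(t)\,dt
=\frac{\zeta(\zeta-2)\cdots(\zeta-l+2)}{(\zeta+1)(\zeta+3)\cdots(\zeta+l+1)}\ne0 .
\ee
Hence $J$ may be replaced by $T$ in the criterion. By compactness, finitely many
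eddies serve for all normalized $F$, and $T_F$ is continuous at $\zeta=0$. To
treat all small $\zeta>0$ it is therefore enough to check the criterion for $T$
at $\zeta=0$.

For (a), take $\bk_1=\bm e_1$ and $\bk_2=\bm e_2$. In the shear flow
$\bm V=(\cos\theta_2,0,0)$ the velocity is perpendicular to $\bk$, so
$T_F=F(0)T_{P_0}$ with $T_{P_0}>0$. Thus $T_{P_2}<0<T_{P_4}$. In the cellular
flow $\bm V=(\cos\theta_2,\cos\theta_1,0)$ the nonzero fourth moments are
\begin{align}
\av{v_1^4}&=3(1-\cos t_2)-\tfrac34(1-\cos2t_2),\nonumber\\
\av{v_1^2v_2^2}&=(1-\cos t_1)+(1-\cos t_2)
-\tfrac12\textstyle\sum_\pm[1-\cos(t_1\pm t_2)],
\end{align}
and the analogous $\av{v_2^4}$. The coefficient of $v_1^2v_2^2$ in $|\bv|^4P_4$
is $-3$ for $\bk$ along an axis and $57/16$ for $\bk$ along a diagonal. In
$|\bv|^4P_2$ it is $1/2$ in both cases. Therefore
\be
T_{P_4}=\tfrac38\left(6-\tfrac32\,2^\zeta\right)-6-\tfrac{57}{16}\,2^{\zeta/2}<0,
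\qquad T_{P_2}\big|_{\zeta=0}=-\tfrac74 .
\ee
Both signs of $T_{P_4}$ occur, which proves (a).

For (b), multiply the cellular flow by a trigonometric polynomial
$\varphi(\theta_3)$ and take $\bk_3=\epsilon\bm e_3$. Put $\zeta=0$ and let
$\epsilon\to0$. The wave vectors with $(m_1,m_2)\ne0$ tend to those of the
cellular flow. Summing over $m_3$ amounts to putting $t_3=0$, so these modes
contribute $-\frac74\av{\varphi^4}$ to $T_{P_2}$. The other modes have
$\bk\perp\bv$ and carry the factor $P_2(0)=-\frac12$. By the sum rule their total
weight in $\av{|\bv|^4}$ is
$\big(\frac52\av{\varphi^4}+4\av{\varphi^2}^2\big)-\frac{13}2\av{\varphi^4}$.
Hence
\be
T_{P_2}\to\tfrac14\av{\varphi^4}-2\av{\varphi^2}^2 .
\ee
This is positive if the flatness of $\varphi$ exceeds $8$. The shear flow
supplies the opposite sign, and (b) follows.

For (c), let $\bm q$ be a unit vector and
$\bU=(\partial_2\psi,-\partial_1\psi,0)$ with
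\be
\psi=\varphi_1(\theta_1+\epsilon^2x_3)\,
\varphi_2(\theta_2+\epsilon\,\bm q\cdot\bx)\,\Psi(\theta_3+x_2).
\ee
All three factors are trigonometric polynomials, and $\varphi_3$ denotes the
derivative of $\Psi$, which has zero mean. As $\epsilon\to0$, $\bm V$ tends to
$\varphi_1\varphi_2\varphi_3\,\bm e_1$. The direction of $\bk$ tends to
$\pm\bm q$ if $m_3=0\ne m_2$, and otherwise to a direction perpendicular to
$\bm e_1$. At $\zeta=0$ the sum rule gives
\begin{align}
T_F&\to(E-Q)F(0)+QF(q_1),\nonumber\\
E&=\av{(\varphi_1\varphi_2\varphi_3-\varphi_1'\varphi_2'\varphi_3')^n},\\
Q&=\av{\varphi_1^n}\left[\av{(\varphi_2\varphi_3-\varphi_2'\varphi_3')^n}
-\av{\varphi_2^n}\av{(\varphi_3-\varphi_3')^n}\right],\nonumber
\end{align}
where primes denote independent copies. These expressions are continuous in
$L^n$, so we may evaluate them on step functions and then approximate. Let
$\varphi_1=1$ with probability $\delta$ and $\varphi_1=0$ otherwise. Let
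$\varphi_2=\pm1$ with equal probabilities, and $\varphi_3=2,-1$ with
probabilities $\frac13,\frac23$. Then
\be
\frac Q\delta=\frac{4^n-4\cdot3^n+4\cdot2^n+4}{18},\qquad
\lim_{\delta\to0}\frac E\delta=\frac{2(2^n+2)}3 .
\ee
So $E<Q$ for small $\delta$, provided $4^n>4\cdot3^n+8\cdot2^n+20$. For $n=6$
this reads $4096>3448$, and division by $4^n$ shows that it persists for larger
$n$. At $\delta=1$ we have $E-Q=\av{(\varphi_3-\varphi_3')^n}>0$. Some $\delta$
therefore gives $E=Q>0$, and $T_F$ comes arbitrarily close to $QF(q_1)$. A
nonzero $F$ of zero mean is positive at some $q_1$, which proves (c).

For (d) we use two distant, opposite jets. Let $F$ be an even polynomial of
degree at most $n$ with zero mean and $\max_{[-1,1]}|F|=1$. Its Legendre
expansion gives $1\le(n+1)^2\int_0^1|F|\,d\mu\le2(n+1)^2\max F$, and Markov's
inequality for polynomials gives $|dF/d\mu|\le n^2$. Choose a unit vector
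$\bm q$ with $F(q_1)=\max F$. Fix a smooth $\psi$ of compact support with
$-\frac14\le\partial_2\psi\le1$ and $\partial_2\psi=1$ on some ball. With
$N=n^5$ put
\be
\psi_N=\psi(x_1/N,x_2,x_3),\quad
\bm W=(\partial_2\psi_N,-\partial_1\psi_N,0),\quad
\bU(\bx)=\bm W(\bx)-\bm W(\bx-N^2\bm q).
\ee
Each jet has volume and diameter $O(N)$ and a uniformly bounded gradient, and
$W_2=O(1/N)$. Let $n$ be large. A pair of points with $|\bv|>4/3$ has one point
in each jet. For such a pair $\mu=\pm q_1+O(1/N)$, and so $F(\mu)\ge cn^{-2}$.
These pairs include a set of measure at least $cN^2$ on which $|\bv|\ge2$ and
$r\le2N^2$. All other pairs with $\bv\ne0$ have a point in a jet and obey
$|\bv|\le\min(Cr,4/3)$. Consequently
\be
\iint|\bv|^nF(\mu)\frac{d^3r\,d^3x}{r^{3+\zeta}}
\ge c\,n^{-2}\,2^nN^{-4-2\zeta}-CN(4/3)^n ,
\ee
with constants independent of $n$ and $F$. The right side is positive for large
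$n$. Now repeat $\bU$ periodically and shift it at random. As the period grows,
$4\pi J_F$ times the cell volume tends to the left side. This proves (d).

Finally, we return to the fourth order amplitudes of ref.\ \cite{glr}, which are
$c_0=d_4^0/\sqrt5$, $c_2=2d_4^2/\sqrt7$, and $c_4=\sqrt{8/35}\,d_4^4$. For
classical scaling, (\ref{amp}) reads $7A_0\le-65A_2+247A_4$. The constants
(\ref{f}) cannot be reduced by a common factor for any $\zeta$. Indeed, the
ensemble of shear flows with weight $s^\zeta$ has
$A_l/A_0=P_l(0)\lambda_l/\lambda_0$, so that
$f_2A_2+f_4A_4=(\frac{10}7-\frac37)A_0=A_0$.

A qualitative observation decides which exponent is locked. By (\ref{LT}), the
inequality $D_{2222}\ge D_{1111}$ means $d_4^4\le-6d_4^2$. It follows from
$c_2<0$ and $|c_4|\le|c_2|$, both of which were found in ref.\ \cite{glr}. If it
holds throughout the ISR, (\ref{window}) gives $-d_4^2\ge d_4^0/(12f_4-2f_2)$
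somewhere in every interval of the stated width. Thus
\be
\zeta_4^0=\zeta_4^2\le\zeta_4^4\qquad\text{if }D_{2222}\ge D_{1111}.
\label{final}
\ee
For such fields this is the complete list of restrictions, in the whole range
$0<\zeta_4^0<2$, $\zeta_4^4<4$. The shear ensemble has three equal exponents and
$A_2,A_4<0$. Case (II)(a) provides every larger $\zeta_4^4$, with $A_4=0$ and
hence $A_2<0$ by (\ref{amp}). In both cases $D_{2222}>D_{1111}$ at small $r$.

The difference $\zeta_4^2-\zeta_4^0\approx-0.17$ inferred in ref.\ \cite{glr} is
therefore a finite Reynolds number effect. Under the condition in (\ref{final}),
its asymptotic value is exactly zero. The crossover estimated there does not
occur at any Reynolds number, since $P_2\ge-\frac12$ keeps the second term of
$D_{2222}$ in (\ref{LT}) at or below $5/7$ of the first.

The fields in (II) are kinematic, non-ergodic ensembles, and we do not claim
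that turbulence realizes them. We have also not decided whether (b) and (c)
extend to the measured values of $\zeta_4^0$ and $\zeta_6^0$. Whether $\zeta_4^4$
joins the other two exponents in Navier-Stokes turbulence is a dynamical
question, for which there is a simple test. If $A_4=0$, eqs.\ (\ref{LT}) and
(\ref{amp}) require $D_{2222}\ge(1+\zeta_4^0/2)D_{1111}$ to leading order. An
asymptotic ratio $1\le D_{2222}/D_{1111}<1+\zeta_4^0/2$ would thus show that all
three exponents coincide.

\begin{thebibliography}{99}
\bibitem{my} A. S. Monin and A. M. Yaglom, {\it Statistical Fluid Mechanics},
Vol.\ 2 (MIT Press, Cambridge, MA, 1975).
\bibitem{lpp} V. S. L'vov, E. Podivilov, and I. Procaccia, Phys.\ Rev.\ Lett.\
{\bf 79}, 2050 (1997).
\bibitem{glr} S. Grossmann, D. Lohse, and A. Reeh, {\it Scaling of the
irreducible SO(3)-invariants of velocity correlations in turbulence},
arXiv:chao-dyn/9708006.
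\bibitem{alp} I. Arad, V. S. L'vov, and I. Procaccia, Phys.\ Rev.\ E {\bf 59},
6753 (1999); L. Biferale and I. Procaccia, Phys.\ Rep.\ {\bf 414}, 43 (2005).
\bibitem{isy} K. P. Iyer, K. R. Sreenivasan, and P. K. Yeung, Phys.\ Rev.\
Fluids {\bf 5}, 054605 (2020); D. Buaria and K. R. Sreenivasan, Phys.\ Rev.\
Lett.\ {\bf 131}, 204001 (2023).
\bibitem{bua} D. Buaria, arXiv:2601.12528.
\bibitem{sm} J. Scott and T. Mengesha, Discrete Contin.\ Dyn.\ Syst.\ {\bf 39},
3315 (2019).
\bibitem{hw} R. J. Hill and J. M. Wilczak, J. Fluid Mech.\ {\bf 296}, 247
(1995).
\bibitem{nc} M. Nelkin and S. Chen, Phys.\ Fluids {\bf 10}, 2119 (1998).
\bibitem{zel} Ya.\ B. Zel'dovich, Astron.\ Astrophys.\ {\bf 5}, 84 (1970).
\bibitem{mic} C. A. Micchelli, Constr.\ Approx.\ {\bf 2}, 11 (1986).
\bibitem{af} E. Acerbi and N. Fusco, Arch.\ Rational Mech.\ Anal.\ {\bf 86},
125 (1984).
\bibitem{haj} P. Haj{\l}asz, Potential Anal.\ {\bf 5}, 403 (1996).
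\bibitem{wie} N. Wiener, Duke Math.\ J. {\bf 5}, 1 (1939).
\end{thebibliography}

\end{document}
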